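\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremMain}{Theorem~\ref{thm:main}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\overline M}
\newcommand{\isom}{\mathrm{Isom}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fg}{\mathfrak g}

\title{Isometry Groups of Contact Manifolds:\\ A Proof without Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\om,\omega)$ be a closed integral symplectic manifold, and give the circle bundle $M_p$ of Chern class $p[\omega]$ a connection metric $g$. Egi, Maeda and Rosenberg used Wodzicki--Chern--Simons forms to show that $\pi_1(\isom(M_p,g))$ is infinite if $\dim\om$ is divisible by four and $|p|\gg0$. We give a one-page proof, which consists of minimizing two functions and applying Stokes' theorem. It works in every dimension and for all $|p|\geq3$.
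\end{abstract}

\section{Introduction}

This paper concerns the isometries of the circle bundle $M_p$ with first Chern class $p[\omega]$ over a closed integral symplectic manifold $(\om,\omega)$. For $p\neq0$, a connection $\eta$ with curvature $p\omega$ is a contact form on $M_p$, and its Reeb field $\xi$ generates the rotation of the fibers. Each Riemannian metric $\bar g$ on $\om$ determines a metric
\begin{equation}\label{eq:g}
g=\pi^*\bar g+\eta\otimes\eta
\end{equation}
on $M_p$, for which the fiber rotation is a loop of isometries $a^I\colon S^1\to\isom(M_p,g)$.

The Hopf fibration of a round sphere shows that $[a^I]\in\pi_1(\isom(M_p,g))$ can have finite order. Egi, Maeda and Rosenberg \cite[Theorem~3.4]{EMR} proved that it has infinite order when $\dim\om$ is divisible by four, $\bar g$ comes from an almost complex structure compatible with $\omega$, and $|p|$ is large in terms of $(\om,\omega,\bar g)$. The case of K\"ahler surfaces is due to Maeda, Rosenberg and Torres-Ardila \cite{MRT,MRTc}. We give a short proof of the following statement, which contains these results.

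\begin{TheoremMain}
Let $(\om,\omega)$ be a closed integral symplectic manifold, and let $g$ be any metric of the form \eqref{eq:g} on $M_p$. If $|p|\geq3$, then $[a^I]$ has infinite order, so $\pi_1(\isom(M_p,g))$ is infinite. Consequently, a closed contact manifold whose Reeb orbits are closed with a common minimal period covers infinitely many contact manifolds $M_p$ of the same kind for which $\pi_1(\isom(M_p,g))$ is infinite.
\end{TheoremMain}

The proof in \cite{EMR} constructs a homotopy invariant from a Wodzicki--Chern--Simons form on the loop space of $M_p$, and finds its leading term in $p$ from the full curvature tensor of $g$. Here we instead look at the conjugate of $\xi$ that is farthest from $\xi$, conjugation being in the identity component of the isometry group. This conjugate either equals $\xi$, or runs backwards along some fiber. In the first case $\xi$ is central, and a central circle in a compact Lie group has infinite order in the fundamental group. In the second case the fiber is homotopic to its inverse, which forces $p$ to divide $2$.

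The closest earlier argument is the sketch in \cite[Remark~5.5]{EMR} for K\"ahler $\om$, which also passes through the centrality of $\xi$. There centrality is quoted from the theory of isometries of Sasakian manifolds \cite[Corollary~8.1.19]{BG} (see also Tanno \cite{Tanno}), which does not apply to a general symplectic base. Killing fields on K-contact manifolds that fail to commute with $\xi$ are studied by Belgun, Moroianu and Semmelmann \cite{BMS}. For the group of diffeomorphisms preserving $\eta$, the Reeb loop was shown to have infinite order by Casals and Sp\'a\v cil \cite[Corollary~7]{CS}, and again by Maeda and Rosenberg \cite[Theorem~4.1]{MR}. Our final step is a finite-dimensional form of their result.

What we add is Proposition~\ref{prop:central}, the centrality of $\xi$ for $|p|\geq3$. Its proof combines two known devices. Minimizing an inner product over an adjoint orbit to obtain commuting elements is Hunt's method for the conjugacy of maximal tori \cite{Hunt}. Critical points of $\eta(\zeta)$, for a vector field $\zeta$ preserving $\eta$, are a standard tool for finding closed Reeb orbits \cite{BR,Ruk}. A related link between inessential circle subgroups and elements reversing them appears, for actions with fixed points, in work of McDuff and Tolman \cite{MT}. None of the results mentioned so far is assumed below.

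Section~\ref{sec:background} collects the standard facts we need, and Section~\ref{sec:main} contains the proof. The last two sections are complements. In Section~\ref{sec:KT}, we treat the Kodaira--Thurston manifold for all $p$. In Section~\ref{sec:CP}, we show that the bound $|p|\geq3$ is sharp for the metrics \eqref{eq:g}.

\begin{Notation}
We set $S^1=\R/\Z$, and call $\omega$ integral if its periods are integers. The manifold $\om$ has positive dimension and is taken to be connected. (Otherwise, the identity component of the isometry group is a product over the components, and one works with a single factor.)
\end{Notation}

\section{Background material}\label{sec:background}

\subsection{Circle bundles}

Write $a_t$, $t\in S^1$, for the principal action on $\pi\colon M_p\to\om$, so that $a^I(t)=a_t$ is the flow of $\xi$. The connection form $\eta$ is invariant under $a_t$, with
\[
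\eta(\xi)=1,\qquad \dd\eta=p\,\pi^*\omega .
\]
By \eqref{eq:g}, $\xi$ is a Killing field of length one and $\eta=g(\xi,\cdot)$. Since $\omega$ is nondegenerate,
\begin{equation}\label{eq:ker}
\ker\dd\eta=\R\xi\qquad\text{for } p\neq0 .
\end{equation}
Other normalizations, such as the fibers of length $2\pi$ in \cite{EMR}, lead to metrics $\pi^*\bar g+c^2\eta\otimes\eta$ with $c>0$ constant. Such a metric is a constant multiple of the metric \eqref{eq:g} built from $c^{-2}\bar g$, and so has the same isometries. As $\bar g$ is arbitrary, these metrics are all covered.

Conversely, let $(M,\eta)$ be a closed contact manifold whose Reeb orbits are closed with a common minimal period, and rescale $\eta$ to make this period $1$. The Boothby--Wang theorem \cite[Theorem~3.9]{Blair} says that the Reeb flow makes $M$ a principal circle bundle over a closed integral symplectic manifold $(\om,\omega)$, with connection $\eta$ and $\dd\eta=\pi^*\omega$. That is, $M=M_1$.

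\subsection{Killing fields}

Let $(M,g)$ be a closed Riemannian manifold, and let $G$ be the identity component of $\isom(M,g)$. By the Myers--Steenrod theorem \cite[Chapter~VI, Theorem~3.4]{KN}, $G$ is a compact Lie group acting smoothly on $M$. Its Lie algebra $\fg$ is the space of Killing fields, and the adjoint action of $h\in G$ is the pushforward $h_*$. (The sign convention for the bracket will not matter.) The inner product
\[
\langle X,Y\rangle=\int_M g(X,Y)\,\dvol
\]
on $\fg$ is invariant under $G$. Differentiating this invariance gives
\begin{equation}\label{eq:inv}
\langle[X,Y],Z\rangle=\langle X,[Y,Z]\rangle,\qquad X,Y,Z\in\fg .
\end{equation}

\section{Isometries of circle bundles over symplectic manifolds}\label{sec:main}

In this section, $G$ is the identity component of $\isom(M_p,g)$. For $x\in M_p$, let $\gamma_x(t)=a_t(x)$ be the fiber through $x$, regarded as a loop based at $x$. The size of $p$ enters only through the following lemma.

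\begin{Lemma}\label{lem:fiber}
If $[\gamma_x]^k=1$ in $\pi_1(M_p,x)$, then $k\in p\Z$.
\end{Lemma}

\begin{proof}
Let $u\colon D^2\to M_p$ be a smooth disk whose boundary runs $k$ times around $\gamma_x$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
k=\int_{\partial D^2}u^*\eta=p\int_{D^2}(\pi\circ u)^*\omega .
\end{equation}
The map $\pi\circ u$ is constant on $\partial D^2$, so it defines a sphere in $\om$. The last integral is therefore a period of $\omega$, hence an integer.
\end{proof}

We now state the main theorem.

\begin{Theorem}\label{thm:main}
Let $(\om,\omega)$ be a closed integral symplectic manifold, and let $g$ be any metric of the form \eqref{eq:g} on $M_p$. If $|p|\geq3$, then $[a^I]$ has infinite order, so $\pi_1(\isom(M_p,g))$ is infinite. Consequently, a closed contact manifold whose Reeb orbits are closed with a common minimal period covers infinitely many contact manifolds $M_p$ of the same kind for which $\pi_1(\isom(M_p,g))$ is infinite.
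\end{Theorem}

It follows quickly from one proposition.

\begin{Proposition}\label{prop:central}
If $|p|\geq3$, then $\varphi_*\xi=\xi$ for all $\varphi\in G$.
\end{Proposition}

\begin{proof}
Since $G$ is compact, we can choose $h\in G$ minimizing $\langle h_*\xi,\xi\rangle$. Set $\zeta=h_*\xi$. This is a Killing field of length one, with flow $b_t=ha_th^{-1}$.

\smallskip\noindent
\emph{Step 1: $\zeta$ commutes with $\xi$.} For each $X\in\fg$, the function $s\mapsto\langle\exp(sX)_*\zeta,\xi\rangle$ has a minimum at $s=0$. Differentiating and using \eqref{eq:inv}, we get
\[
0=\langle[X,\zeta],\xi\rangle=\langle X,[\zeta,\xi]\rangle .
\]
Hence $[\zeta,\xi]=0$.

\smallskip\noindent
\emph{Step 2: at a minimum point $x$ of the function $f=g(\xi,\zeta)=\eta(\zeta)$, we have $\zeta_x=\pm\xi_x$.} The flow of $\zeta$ preserves $g$ and $\xi$, so it preserves $\eta=g(\xi,\cdot)$. By Cartan's formula,
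\[
0=\mathcal L_\zeta\eta=\dd f+\iota_\zeta\dd\eta .
\]
As $\dd f_x=0$, \eqref{eq:ker} shows that $\zeta_x$ is a multiple of $\xi_x$. Both are unit vectors, so $\zeta_x=\pm\xi_x$.

\smallskip\noindent
\emph{Step 3: the sign is positive.} Suppose that $\zeta_x=-\xi_x$. Then the flow of $\xi+\zeta$ fixes $x$. By Step~1 this flow is $a_tb_t$, so $b_t(x)=a_{-t}(x)$. Choose a path $h_s$ in $G$ from the identity to $h$. The loops
\[
t\mapsto h_sa_th_s^{-1}(x),\qquad 0\leq s\leq1,
\]
are all based at $x$, and they deform $\gamma_x$ into $t\mapsto b_t(x)=\gamma_x(-t)$. Thus $[\gamma_x]^2=1$. By Lemma~\ref{lem:fiber}, $p$ divides $2$, contrary to assumption.

\smallskip
Therefore $\min f=f(x)=1$. For every $\varphi\in G$, the choice of $h$ now gives
\[
\langle\varphi_*\xi,\xi\rangle\geq\langle\zeta,\xi\rangle=\int_{M_p}f\,\dvol\geq\vol(M_p).
\]
Hence $\|\varphi_*\xi-\xi\|^2=2\,\vol(M_p)-2\langle\varphi_*\xi,\xi\rangle\leq0$, and $\varphi_*\xi=\xi$.
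\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be the left-invariant one-form on $G$ with $\alpha(X)=\langle X,\xi\rangle$ for $X\in\fg$. By Proposition~\ref{prop:central}, $[Y,\xi]=0$ for all $Y\in\fg$, so \eqref{eq:inv} gives
\[
\dd\alpha(X,Y)=-\alpha([X,Y])=-\langle X,[Y,\xi]\rangle=0 .
\]
Thus $\alpha$ is closed, and integrating it over loops defines a homomorphism
\[
\pi_1(\isom(M_p,g))=\pi_1(G)\to\R .
\]
Since $a^I(t)=\exp(t\xi)$, this homomorphism sends $[a^I]$ to $\langle\xi,\xi\rangle=\vol(M_p)\neq0$. Hence $[a^I]$ has infinite order.

For the last statement, write the contact manifold as $M=M_1$ by the Boothby--Wang theorem, and let $e\in H^2(\om,\Z)$ be its Chern class. For $p\geq3$, the quotient of $M$ by $\Z_p\subset S^1$ is a circle bundle with Chern class $pe$, and $p\eta$ descends to a connection on it with curvature $p\omega$. So $M$ covers $M_p=M/\Z_p$, whose Reeb orbits all have minimal period $1$, and the first part applies. These manifolds even have infinitely many homotopy types: $e$ has infinite order because $[\omega]\neq0$, so by the Gysin sequence $\pi^*e$ has order exactly $p$ in the finitely generated group $H^2(M_p,\Z)$.
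\end{proof}

\section{The Kodaira--Thurston example}\label{sec:KT}

In \cite[Theorem~4.2]{EMR}, an explicit curvature calculation shows that $\pi_1(\isom(M_p,g))$ is infinite for every $p$ when $\om$ is the Kodaira--Thurston manifold with a particular metric. This manifold is a $T^2$-bundle over $T^2$, so $\pi_2(\om)=0$, and the following observation applies to it.

\begin{Proposition}
If $\omega$ vanishes on $\pi_2(\om)$, then $[a^I]$ has infinite order in $\pi_1(\isom(M_p,g))$ for all $p\in\Z$ and all metrics \eqref{eq:g}.
\end{Proposition}

\begin{proof}
The right-hand side of \eqref{eq:stokes} is now always zero, so $[\gamma_x]$ has infinite order in $\pi_1(M_p,x)$. The evaluation map $\varphi\mapsto\varphi(x)$ takes the loop $a^I$ to $\gamma_x$, so $[a^I]$ has infinite order as well.
\end{proof}

\section{The case of projective space}\label{sec:CP}

Let $\om=\mathbb{CP}^n$, $n\geq1$, and let $\omega$ be the Fubini--Study form, normalized so that a line has area one. Then $M_1=S^{2n+1}$ and $M_2=\mathbb{RP}^{2n+1}$. On each of these, the round metric whose Hopf fibers have length one is of the form \eqref{eq:g}, with $\bar g$ a multiple of the Fubini--Study metric. The identity components of the isometry groups are $\mathrm{SO}(2n+2)$ and $\mathrm{SO}(2n+2)/\{\pm1\}$, whose fundamental groups have orders $2$ and $4$. Reversing the circle action gives the same examples for $p=-1,-2$. Thus Theorem~\ref{thm:main} does not extend to $|p|=1$ or $|p|=2$.

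The two examples use different multiples of the Fubini--Study metric. They are therefore consistent with the result of \cite{MRT,MRTc} for $\mathbb{CP}^2$ and $p\neq\pm1$, in which $\bar g$ is held fixed as $p$ varies.

\end{document}
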